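# The convergence of the sample reordering algorithm for the hierarchical aggregation of dependent risks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the sample reordering algorithm reproduces the joint distribution of a copula-based aggregation tree whenever the copulas have densities, and that it can fail otherwise. For the usual copula families, we bound the probability of every event concerning the whole output in terms of its probability under exact independent simulation.

## 1. Motivations and preliminaries

For a large portfolio, a copula linking all the risks at once is rarely available. A common alternative is to arrange the risks as the leaves of a tree and to specify, at each branching node, a low-dimensional copula for the subtotals which are added there. Such a model is simulated by *sample reordering*. One draws $n$ values of each risk independently and then, moving towards the root, permutes the scenarios of each subportfolio so that the subtotals have the ranks of a sample from the prescribed copula. The resulting scenarios $\mathbf X_1,\dots,\mathbf X_n$ are, in general, neither independent nor distributed according to the model $\mu$. In this paper, we study whether, and how fast,

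$$\frac1n\sum_{k=1}^n\varphi(\mathbf X_k)\longrightarrow\int\varphi\,\mathrm d\mu \tag{1.1}$$

for a general function $\varphi$ of all the individual risks.

General functions are needed in insurance and finance because the same scenarios serve to compute the total capital, to allocate it to single risks and to value contracts which involve several branches of the tree. Only the first of these tasks is determined by the distribution of the total loss.

Reordering goes back to Iman and Conover [6]. Its version for trees is due to Arbenz, Hummel and Mainik [1], who proved convergence in special cases. Mainik [8] showed that, for absolutely continuous copulas, the distribution function of the sum at each node is estimated consistently. He also obtained rates under further assumptions and discussed the joint distribution function for a single copula. His argument uses the monotonicity of the sum, and it does not give the joint distribution of risks in different branches. Derendinger [3] gave numerical evidence that this joint distribution converges to $\mu$ and proved convergence, under additional conditions, for a modified algorithm. To our knowledge, the problem has remained open for the original algorithm.

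We give the following answer.

* If the copulas have densities, then (1.1) holds in $L^2$ for every bounded Borel function $\varphi$, whatever the tree and the margins (Theorem 4.2).
* For singular copulas, convergence can fail, even if the sums at all branching nodes have continuous distributions (Theorem 5.1).
* For the usual copula families, the law of the entire output is comparable with that of $n$ independent draws from $\mu$ (Theorem 3.2). The error in (1.1) is then $O_{\mathbb P}(\sqrt{b_n/n})$. Here $b_n=1$ for smooth positive densities on the closed cube, $b_n=\log\log n$ for Gaussian copulas and $b_n=\log n$ for Clayton, Gumbel and $t$ copulas.

In the following, we fix a finite rooted tree. Each leaf $I$ carries an arbitrary distribution $\mu_I$ on $\mathbb R$. Each branching node $I$, with children $I_1,\dots,I_d$, carries a $d$-dimensional copula $C_I$. The subtotal at a node $I$ is $\psi_I(\mathbf x)$, where $\mathbf x$ is the vector of risks below $I$. Usually $\psi_I$ is the sum, but we allow any real Borel function.

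Given $\mathbf X\sim\mu_I$, its subtotal $S=\psi_I(\mathbf X)$ and an independent standard uniform variable $W$, the distributional transform

$$T=\mu_I[\psi_I<S]+W\,\mu_I[\psi_I=S] \tag{1.2}$$

is standard uniform; see [11]. We denote by $\mu_I(\cdot\mid t)$ the conditional law of $\mathbf X$ given $T=t$. The laws at the branching nodes are defined recursively by

$$\mu_I=\int_{[0,1]^d}\mu_{I_1}(\cdot\mid u_1)\otimes\dots\otimes\mu_{I_d}(\cdot\mid u_d)\,\mathrm dC_I(\mathbf u), \tag{1.3}$$

and $\mu$ is the law at the root. Thus, the subtotals of the children have copula $C_I$, and each subportfolio depends on the other risks only through its subtotal. This is the model specified by the conditional independence assumption of [1].

Finally, let $q,K\ge1$. We call two probability measures $P$ and $Q$ *$(q,K)$-comparable* if, for every measurable $f\ge0$,

$$\int f\,\mathrm dP\le K\Big(\int f^q\,\mathrm dQ\Big)^{1/q}\quad\text{and}\quad\int f\,\mathrm dQ\le K\Big(\int f^q\,\mathrm dP\Big)^{1/q}. \tag{1.4}$$

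We always assume that $n\ge16$, so that $\log\log n\ge1$.

## 2. Description of the algorithm for a single copula

We begin with one copula $C$ and standard uniform margins. Let $\mathbf U_k=(U_{1k},\dots,U_{dk})$, $k=1,\dots,n$, be independent draws from $C$. We regard them as the rows of an array $U$, and we denote by $R_{ik}$ the rank of $U_{ik}$ in the $i$th column. Let $V=(V_{ik})$ be an independent array of i.i.d. standard uniform variables, whose $i$th column has order statistics $V_{i,(1)}<\dots<V_{i,(n)}$. The algorithm returns the array $Y$ with rows

$$\mathbf Y_k=\big(V_{1,(R_{1k})},\dots,V_{d,(R_{dk})}\big),\qquad k=1,\dots,n. \tag{2.1}$$

Our aim is to compare the law $P_n$ of $Y$ with the law $C^{\otimes n}$ of $U$.

Suppose that $C$ has a positive density $c$ on $(0,1)^d$, and set

$$L(U)=\prod_{k=1}^n c(\mathbf U_k),\qquad \Lambda=\frac{L(U)}{L(Y)}.$$

The arrays $U$ and $Y$ have the same ranks, so that exchanging them only exchanges two sets of order statistics. This gives the following lemma. The change of measure in its proof is the one behind Hoeffding's formula for rank probabilities [5].

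**Lemma 2.1.** *Let $\varepsilon>0$ and suppose that $\mathbb E[\Lambda^\varepsilon]\le K$, where $K\ge1$. Then $P_n$ and $C^{\otimes n}$ are $(1+1/\varepsilon,K)$-comparable.*

**Proof.** Let $\mathbb E_0$ denote expectation when $U$ is drawn from the independence copula, with $Y$ still defined by (2.1). In this case, the ranks of $U$, the order statistics of $U$ and the order statistics of $V$ are independent, and the last two have the same law. Hence $(U,Y)$ and $(Y,U)$ have the same law. The true law of $(U,V)$ has density $L(U)$ with respect to this reference law. Therefore,

$$\int f\,\mathrm dP_n=\mathbb E_0[f(Y)L(U)]\quad\text{and}\quad\int f\,\mathrm dC^{\otimes n}=\mathbb E_0[f(Y)L(Y)].$$

Put $p=1+\varepsilon$ and $q=1+1/\varepsilon$. Hölder's inequality, applied with the weights $L(Y)$ and $L(U)$, respectively, yields

$$\int f\,\mathrm dP_n\le\big(\mathbb E_0[\Lambda^pL(Y)]\big)^{1/p}\Big(\int f^q\,\mathrm dC^{\otimes n}\Big)^{1/q},$$

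$$\int f\,\mathrm dC^{\otimes n}\le\big(\mathbb E_0[\Lambda^{-p}L(U)]\big)^{1/p}\Big(\int f^q\,\mathrm dP_n\Big)^{1/q}.$$

Exchanging $U$ and $Y$ shows that the two constants are equal. We conclude by noting that $\mathbb E_0[\Lambda^pL(Y)]=\mathbb E_0[\Lambda^\varepsilon L(U)]=\mathbb E[\Lambda^\varepsilon]$. ∎

Call a function *regular* if it is twice continuously differentiable with bounded first and second partial derivatives. We consider three classes of copulas. Each comes with a distribution function $G$, which fixes the scale of the margins, and with a sequence $b_n$. In all cases, we write

$$\ell(\mathbf z)=\log c\big(G(z_1),\dots,G(z_d)\big).$$

* **(H1)** $G(z)=z$ on $(0,1)$ and $\ell$ is regular on $(0,1)^d$. We set $b_n=1$.
* **(H2)** $G$ is standard normal and $C$ is a Gaussian copula with non-singular correlation matrix $\Sigma$. We set $b_n=\log\log n$.
* **(H3)** $G(z)=1/(1+e^{-z})$ and $\ell$ is regular on $\mathbb R^d$. We set $b_n=\log n$.

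Examples are given in Section 6. Each of the $n$ terms of $\log\Lambda$ is typically of order $n^{-1/2}$. Their sum is nevertheless small because the uniformity of the margins makes their linear parts conditionally centered.

**Theorem 2.2.** *Assume that $C$ satisfies (H1), (H2) or (H3). There exist constants $q$ and $\kappa$, depending only on $C$, such that $P_n$ and $C^{\otimes n}$ are $(q,e^{\kappa b_n})$-comparable for all $n$.*

**Proof.** Under (H1) and (H2), put $\rho(x)=x^2$ and $\bar x=x$. Under (H3), put $\rho(x)=\min\{x^2,|x|\}$ and let $\bar x$ be the point of $[-1,1]$ closest to $x$. In all cases, $\bar x^2\le\rho(x)$ and $|x-\bar x|\le\rho(x)$.

First, there is a constant $M$ such that

$$\ell(\mathbf z)-\ell(\mathbf z+\mathbf x)\le-\sum_{i=1}^d\partial_i\ell(\mathbf z)\,\bar x_i+M\sum_{i=1}^d\rho(x_i) \tag{2.2}$$

whenever both points are in the domain of $\ell$. Under (H2), we have $\ell(\mathbf z)=\mathrm{const}+(|\mathbf z|^2-\mathbf z^{\top}\Sigma^{-1}\mathbf z)/2$. The second derivatives of $\ell$ are therefore bounded in all three cases, and Taylor's formula applies to the step from $\mathbf z$ to $\mathbf z+\bar{\mathbf x}$. The remaining step, from $\mathbf z+\bar{\mathbf x}$ to $\mathbf z+\mathbf x$, occurs only under (H3), where the first derivatives are bounded. This proves (2.2).

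Next, let $Z_{ik}=G^{-1}(U_{ik})$ and $\mathbf Z_k=(Z_{1k},\dots,Z_{dk})$. After increasing $M$, we have

$$\mathbb E\big[\exp\big(s\,\partial_i\ell(\mathbf Z_k)\big)\,\big|\,Z_{ik}\big]\le\exp(Ms^2)\qquad\text{for all }s\in\mathbb R. \tag{2.3}$$

Under (H2), the variable $\partial_i\ell(\mathbf Z_k)=Z_{ik}-(\Sigma^{-1}\mathbf Z_k)_i$ is centered normal and uncorrelated with $Z_{ik}$. It is thus independent of $Z_{ik}$, which gives (2.3). Under (H1) and (H3), the uniformity of the $i$th margin means that

$$\int c\big(u_1,\dots,u_{i-1},G(z),u_{i+1},\dots,u_d\big)\prod_{j\ne i}\mathrm du_j=1$$

for almost every $z$. A change of $z$ by $h$ multiplies the integrand by at most $\exp(|h|\sup|\partial_i\ell|)$. The identity therefore holds for every $z$ and may be differentiated under the integral sign. This gives $\mathbb E[\partial_i\ell(\mathbf Z_k)\mid Z_{ik}]=0$. Since $\partial_i\ell$ is bounded, (2.3) follows from Hoeffding's lemma.

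Now, define $\Delta_{ik}=G^{-1}(Y_{ik})-Z_{ik}$ and

$$A_i=-\sum_{k=1}^n\partial_i\ell(\mathbf Z_k)\,\bar\Delta_{ik},\qquad D_i=\sum_{k=1}^n\rho(\Delta_{ik})=\sum_{r=1}^n\rho\big(G^{-1}(V_{i,(r)})-G^{-1}(U_{i,(r)})\big).$$

The variable $D_i$ only involves two independent uniform samples, so its law does not depend on $i$. In the Appendix, we prove that there are absolute constants $\lambda,\kappa>0$ such that

$$\mathbb E[\exp(\lambda D_i)]\le\exp(\kappa b_n). \tag{2.4}$$

By (2.2), we have $\log\Lambda\le\sum_i(A_i+MD_i)$. Condition on $V$ and on the $i$th column of $U$. This fixes $\Delta_{i1},\dots,\Delta_{in}$, while the $\mathbf Z_k$ remain independent, each with its conditional law given $Z_{ik}$. By (2.3), the conditional expectation of $\exp(sA_i)$ is at most $\exp(Ms^2D_i)$. Hölder's inequality then gives

$$\mathbb E[\Lambda^\varepsilon]\le\prod_{i=1}^d\Big(\mathbb E\big[e^{d\varepsilon(A_i+MD_i)}\big]\Big)^{1/d}\le\mathbb E\big[e^{M(d^2\varepsilon^2+d\varepsilon)D_1}\big].$$

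Choose $\varepsilon>0$ such that $M(d^2\varepsilon^2+d\varepsilon)\le\lambda$. The theorem follows from (2.4) and Lemma 2.1. ∎

## 3. Description of the algorithm for an arbitrary tree

At each leaf $I$, the algorithm draws $n$ independent values from $\mu_I$. At a branching node $I$, it receives from each child $I_i$ an array of scenarios $\mathbf X_{i1},\dots,\mathbf X_{in}$, with subtotals $S_{ik}=\psi_{I_i}(\mathbf X_{ik})$. It sorts each array by subtotal, breaking ties at random. Formally, it draws standard uniform variables $W_{ik}$ and orders the pairs $(S_{ik},W_{ik})$ lexicographically. We denote the sorted scenarios by $\mathbf X_{i,(1)},\dots,\mathbf X_{i,(n)}$.

The algorithm then draws a sample of size $n$ from $C_I$, with ranks $R_{ik}$, and returns the scenarios

$$\big(\mathbf X_{1,(R_{1k})},\dots,\mathbf X_{d,(R_{dk})}\big),\qquad k=1,\dots,n. \tag{3.1}$$

All draws are independent. In particular, the arrays received from different children are independent, and the rows (3.1) are exchangeable. We denote the output at the root by $\mathbf X_1,\dots,\mathbf X_n$.

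Above the lowest level of the tree, the inputs of (3.1) are no longer i.i.d. samples. The next lemma allows us to treat them as if they were.

**Lemma 3.1.** *Comparability is preserved when $q$ or $K$ is increased. Moreover:*

*(i) if $P$ and $Q$ are $(q,K)$-comparable, then so are their images $P\Phi$ and $Q\Phi$ under a Markov kernel $\Phi$;*

*(ii) if $P_i$ and $Q_i$ are $(q,K_i)$-comparable for $i=1,2$, then $P_1\otimes P_2$ and $Q_1\otimes Q_2$ are $(q,K_1K_2)$-comparable;*

*(iii) if $P,Q$ are $(q,K)$-comparable and $Q,Q'$ are $(q',K')$-comparable, then $P,Q'$ are $(qq',KK')$-comparable.*

**Proof.** By symmetry, it suffices to check the first inequality in (1.4). The initial claim and (i) follow from Jensen's inequality. For (ii), we have

$$\iint f\,\mathrm dP_2\,\mathrm dP_1\le K_2\int\Big(\int f^q\,\mathrm dQ_2\Big)^{1/q}\mathrm dP_1\le K_1K_2\Big(\iint f^q\,\mathrm dQ_2\,\mathrm dQ_1\Big)^{1/q}.$$

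For (iii), apply the first assumption to $f$ and the second to $f^q$. ∎

We can now compare the algorithm with exact simulation.

**Theorem 3.2.** *Assume that each copula of the tree satisfies one of (H1), (H2) and (H3), and let $b_n$ be the largest of the corresponding sequences. There exist constants $q$ and $\kappa$, depending only on the tree and its copulas, such that the law of $(\mathbf X_1,\dots,\mathbf X_n)$ and $\mu^{\otimes n}$ are $(q,e^{\kappa b_n})$-comparable for all $n$. In particular, for every Borel set $A$ of arrays,*

$$\mathbb P[(\mathbf X_1,\dots,\mathbf X_n)\in A]\le e^{\kappa b_n}\big(\mu^{\otimes n}[A]\big)^{1/q}, \tag{3.2}$$

*and the same inequality holds with the two probabilities interchanged.*

**Proof.** In this proof, "comparable" means $(q,e^{\kappa b_n})$-comparable for some constants depending only on the tree and its copulas. Let $P_{I,n}$ be the law of the array returned at $I$. We show by induction that $P_{I,n}$ and $\mu_I^{\otimes n}$ are comparable. At a leaf, the two laws coincide.

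At a branching node, step (3.1) is a Markov kernel $\Phi$, and $P_{I,n}=(\bigotimes_iP_{I_i,n})\Phi$. By the induction assumption and Lemma 3.1(i) and (ii), this law is comparable with

$$\Big(\bigotimes_{i=1}^d\mu_{I_i}^{\otimes n}\Big)\Phi, \tag{3.3}$$

the law obtained by reordering exact i.i.d. inputs.

For such inputs, let $T_{ik}$ be the transform (1.2) of $(\mathbf X_{ik},W_{ik})$. The $T_{ik}$ are i.i.d. standard uniform. As (1.2) is non-decreasing in the lexicographic order, sorting the pairs $(S_{ik},W_{ik})$ is almost surely the same as sorting the $T_{ik}$. Given all the $T_{ik}$, the $\mathbf X_{ik}$ are independent, with laws $\mu_{I_i}(\cdot\mid T_{ik})$.

Let $\Gamma$ be the kernel which replaces each entry $y_{ik}$ of an array by an independent draw from $\mu_{I_i}(\cdot\mid y_{ik})$. We have just shown that (3.3) equals $P_n\Gamma$, where $P_n$ is the law of (2.1) for the copula $C_I$. On the other hand, (1.3) gives $\mu_I^{\otimes n}=C_I^{\otimes n}\Gamma$. These two laws are comparable by Theorem 2.2 and Lemma 3.1(i). Part (iii) of the same lemma completes the induction. ∎

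Every exponential inequality for i.i.d. samples now carries over to the algorithm. We state three cases.

**Corollary 3.3.** *Under the assumptions of Theorem 3.2, let $e_n$ be one of the following errors:*

*(i) the absolute difference between the two sides of (1.1), for a Borel function $\varphi$ with values in $[0,1]$;*

*(ii) the uniform distance between the empirical and the true distribution function of a real Borel function of the risks;*

*(iii) the uniform distance between the empirical and the true joint distribution function of the risks.*

*Then, with a constant $B$ depending only on the number of leaves,*

$$\mathbb P[e_n>t]\le B\exp(\kappa b_n-nt^2/q)\qquad\text{for all }t>0.$$

*In particular, $e_n=O_{\mathbb P}(\sqrt{b_n/n})$, and $e_n\to0$ almost surely.*

**Proof.** Under $\mu^{\otimes n}$, the event $\{e_n>t\}$ has probability at most $Be^{-nt^2}$, with $B\ge1$. This follows from Hoeffding's inequality in case (i), from the Dvoretzky–Kiefer–Wolfowitz inequality [9] in case (ii) and from its multivariate version [7] in case (iii). Now apply (3.2) and the Borel–Cantelli lemma. ∎

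If all the copulas satisfy (H1), then a sequence of events has probability tending to zero for the algorithm if and only if it does so for exact simulation. Any estimator therefore has the same rates of convergence in probability under both methods. For instance, the error in (1.1) is then $O_{\mathbb P}(n^{-1/2})$ for every $\varphi\in L^2(\mu)$.

## 4. Copulas with an arbitrary density

In this section, the densities may be unbounded, be discontinuous or vanish on sets of positive measure. We first determine the law of a fixed number of rank vectors $\mathbf R_k=(R_{1k},\dots,R_{dk})$.

**Lemma 4.1.** *Let the copula $C$ have density $c$, and let $\tilde c$ be a continuous probability density on $[0,1]^d$ with $\int|c-\tilde c|\le\varepsilon$. For every fixed $m$, we have that*

$$\limsup_{n\to\infty}\sum_{\mathbf r_1,\dots,\mathbf r_m\in\{1,\dots,n\}^d}\Big|\mathbb P[\mathbf R_1=\mathbf r_1,\dots,\mathbf R_m=\mathbf r_m]-n^{-dm}\prod_{k=1}^m\tilde c(\mathbf r_k/n)\Big|\le m\varepsilon.$$

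**Proof.** Let $\mathbb P_*$ be the law under which $\mathbf U_1,\dots,\mathbf U_m$ are uniform on the cube, the other rows have law $C$, and all rows are independent. We first show that, under $\mathbb P_*$, the law of $(\mathbf R_1,\dots,\mathbf R_m)$ is asymptotically uniform in total variation.

Put $N=n-m+1$ and $p=dm$. The last $n-m$ entries of the $i$th column cut $[0,1]$ into $N$ intervals. Let $\mathbf a_i=(a_{i1},\dots,a_{iN})$ be their lengths, from left to right. For $k\le m$, let $J_{ik}$ be the index of the interval containing $U_{ik}$. The array $J$ has probabilities

$$w(j)=\mathbb E\Big[\prod_{i,k}a_{i,j_{ik}}\Big].$$

Taking an independent copy $(\mathbf a_i')$ of the lengths and using Hölder's inequality, we obtain

$$\sum_jw(j)^2=\mathbb E\Big[\prod_{i=1}^d\langle\mathbf a_i,\mathbf a_i'\rangle^m\Big]\le\mathbb E\big[\langle\mathbf a_1,\mathbf a_1'\rangle^p\big].$$

The right-hand side no longer depends on $C$. The vector $\mathbf a_1$ has the law of $\boldsymbol\xi/(\xi_1+\dots+\xi_N)$, where $\boldsymbol\xi$ has i.i.d. standard exponential components, and this ratio is independent of its denominator. Hence, with an independent copy $\boldsymbol\xi'$,

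$$\mathbb E\big[\langle\mathbf a_1,\mathbf a_1'\rangle^p\big]=\frac{\mathbb E[(\xi_1\xi_1'+\dots+\xi_N\xi_N')^p]}{(\mathbb E[(\xi_1+\dots+\xi_N)^p])^2}=(1+o(1))N^{-p}.$$

By the Cauchy–Schwarz inequality,

$$\sum_j|w(j)-N^{-p}|\le\Big(N^p\sum_jw(j)^2-1\Big)^{1/2}\longrightarrow0.$$

If $J_{i1},\dots,J_{im}$ are distinct for each $i$, then $R_{ik}=J_{ik}+\#\{l\le m:J_{il}<J_{ik}\}$. This formula defines an injective map on a set of $(1-o(1))n^p$ arrays, which proves the claimed uniformity.

The true law of the sample has density $\prod_{k\le m}c(\mathbf U_k)$ with respect to $\mathbb P_*$. Replacing $c$ by $\tilde c$ changes this density by at most $m\varepsilon$ in $L^1(\mathbb P_*)$. Replacing $\tilde c(\mathbf U_k)$ by $\tilde c(\mathbf R_k/n)$ changes it by $o(1)$, since $\mathbf R_k/n-\mathbf U_k\to\mathbf 0$ in probability. The resulting weight is a uniformly bounded function of the ranks, so the lemma follows from their asymptotic uniformity. ∎

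The following theorem says that any fixed number of scenarios is asymptotically an exact independent sample. This is the total variation form of Kac's notion of chaos; see [12].

**Theorem 4.2.** *Assume that all the copulas of the tree are absolutely continuous. For every fixed $m$, the law of $(\mathbf X_1,\dots,\mathbf X_m)$ converges to $\mu^{\otimes m}$ in total variation. Consequently, (1.1) holds in $L^2$ for every bounded Borel function $\varphi$, and the errors $e_n$ of Corollary 3.3 tend to zero in probability.*

**Proof.** We prove the first assertion at every node, for all $m$ at once, by induction. It is trivial at the leaves. Consider a branching node $I$ whose copula has density $c$. Fix $\varepsilon>0$ and choose $\tilde c$ as in Lemma 4.1.

Let $f$ be a Borel function of $m$ scenarios with values in $[0,1]$, and let $E_n(f)$ be its expected value at the first $m$ rows of (3.1). All the $o(1)$ terms below are uniform in $f$. The copula ranks are independent of the sorted inputs. By Lemma 4.1, $E_n(f)$ is therefore within $m\varepsilon+o(1)$ of

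$$n^{-dm}\sum_{\mathbf r_1,\dots,\mathbf r_m}\mathbb E\Big[f\big((\mathbf X_{i,(r_{ik})})_{i\le d,\,k\le m}\big)\Big]\prod_{k=1}^m\tilde c(\mathbf r_k/n). \tag{4.1}$$

Let $N_{il}$ be the position of $\mathbf X_{il}$ in the sorted $i$th input. Inside the expectation, we substitute $r_{ik}=N_{i,l_{ik}}$ and sum over the indices $l_{ik}$ instead. The arrays $(l_{ik})$ with a repetition for some $i$ form a fraction $O(1/n)$ of the total. Since the inputs are independent and each is exchangeable, all other arrays give the same expectation as $l_{ik}=k$. Thus, (4.1) equals

$$\mathbb E\Big[f\big((\mathbf X_{ik})_{i\le d,\,k\le m}\big)\prod_{k=1}^m\tilde c(N_{1k}/n,\dots,N_{dk}/n)\Big]+o(1). \tag{4.2}$$

Let $T_{ik}$ be the transform (1.2) of $(\mathbf X_{ik},W_{ik})$, computed with the law $\mu_{I_i}$. Using the lexicographic order, we can write

$$\frac{N_{i1}}n-T_{i1}=\frac1n\sum_{l=1}^nh_l,\qquad h_l=\mathbf 1\{(S_{il},W_{il})\le(S_{i1},W_{i1})\}-T_{i1}.$$

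By exchangeability, the second moment of this average is $\mathbb E[h_2h_3]+O(1/n)$. For an exact i.i.d. input, $h_2$ and $h_3$ are independent and centered given $(\mathbf X_{i1},W_{i1})$. The induction assumption for three scenarios therefore gives $\mathbb E[h_2h_3]\to0$. Hence we can replace $N_{ik}/n$ by $T_{ik}$ in (4.2), at a cost of $o(1)$.

The integrand is now a bounded function of the first $m$ scenarios of each input and of the $W_{ik}$. By the induction assumption, we may take these scenarios to be exact independent draws, again at a cost of $o(1)$. The $T_{ik}$ are then i.i.d. uniform, so that replacing $\tilde c$ by $c$ costs at most $m\varepsilon$. By (1.3), the resulting expectation is $\int f\,\mathrm d\mu_I^{\otimes m}$. We have shown that

$$\limsup_{n\to\infty}\sup_f\Big|E_n(f)-\int f\,\mathrm d\mu_I^{\otimes m}\Big|\le2m\varepsilon.$$

As $\varepsilon$ is arbitrary, the induction is complete.

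For a bounded $\varphi$ with $\int\varphi\,\mathrm d\mu=0$, the second moment of the left-hand side of (1.1) is $\mathbb E[\varphi(\mathbf X_1)\varphi(\mathbf X_2)]+O(1/n)$, which tends to zero. Finally, as in the proof of the Glivenko–Cantelli theorem, the uniform distance between distribution functions is controlled, up to any prescribed tolerance, by the errors on finitely many Borel sets. ∎

## 5. Singular copulas

The assumption of Theorem 4.2 cannot simply be dropped. If two risks offset each other exactly in the model, then their simulated values leave a small residual. Sorting can turn this residual into a dependence which does not vanish.

**Theorem 5.1.** *There exists a tree with six leaves, in which every subtotal is a sum and the sums at all branching nodes have continuous distributions, such that the empirical joint distribution function does not converge in probability to that of $\mu$.*

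**Proof.** The root has two children, coupled by the comonotone copula. Each child has three leaves, with the copula of $(U',U,1-U)$, where $U'$ and $U$ are independent and standard uniform. The first leaf has a distribution $H$ to be chosen below. The second and third have the distributions of $(U-1/2)_+$ and $-(U-1/2)_+$, respectively.

In the model, the last two leaves cancel. The subtotal of each child is its first leaf, which is independent of the second. The probability that the second leaves of both children are zero is therefore $1/4$. This is a value of the joint distribution function, since the second leaves are non-negative and all our margins will be bounded. Let $\pi_n(H)$ be the expected value of its empirical counterpart. It suffices to find a continuous $H$ with bounded support for which $\pi_n(H)$ does not tend to $1/4$.

Within one child, the algorithm forms pairs of second and third leaves with sums

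$$E_r=(V_{(r)}-1/2)_+-(V'_{(r)}-1/2)_+,\qquad r=1,\dots,n,$$

where $V$ and $V'$ are independent uniform samples. The first leaves attached to these pairs are i.i.d. with law $H$ and independent of $V$ and $V'$.

We have $\max_r|E_r|\to0$ in probability. Almost surely, $E_r=0$ only if both leaves of the pair are zero, and the fraction of such pairs tends to $1/2$. The fraction of pairs in which exactly one leaf is zero tends to zero.

Let $\alpha_n$ be the fraction of pairs with $E_r<0$. The process $\sqrt{n/2}\,(V_{(\lceil nu\rceil)}-V'_{(\lceil nu\rceil)})$ converges in law, in the uniform metric, to a Brownian bridge $B$. As the zero set of $B$ has Lebesgue measure zero, $\alpha_n$ converges in law to

$$\alpha=\int_{1/2}^1\mathbf 1\{B(u)<0\}\,\mathrm du.$$

The bridge takes both signs near $u=1$, so $0<\alpha<1/2$ almost surely.

First, let $H$ be uniform on $2^m$ distinct points, with $m$ fixed. With probability tending to one, sorting by subtotal groups the scenarios according to their first leaf and orders each group by $E_r$. By the law of large numbers, the scenarios of the $a$th group with $E_r=0$ occupy the ranks in

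$$n2^{-m}\,[\,a-1+\alpha_n,\ a-1+\alpha_n+1/2\,],\qquad a=1,\dots,2^m,$$

up to errors $o_{\mathbb P}(n)$ at the endpoints. The other child has the same structure, with an independent copy $\alpha_n'$ of $\alpha_n$. The root joins scenarios of equal rank. Hence the fraction of scenarios in which both second leaves are zero is $1/2-|\alpha_n-\alpha_n'|+o_{\mathbb P}(1)$. Denoting by $F$ the distribution function of $\alpha$, we obtain

$$\lim_{n\to\infty}\pi_n(H)=\beta,\qquad\text{where }\beta=\frac12-2\int_0^{1/2}F(x)\big(1-F(x)\big)\,\mathrm dx>\frac14. \tag{5.1}$$

The inequality is strict because $F(x)\to0$ as $x\downarrow0$. Note that $\beta$ depends neither on $m$ nor on the points chosen.

We now construct a continuous $H$. Let $\zeta_1,\zeta_2,\dots$ be independent fair bits, and let $0<\varepsilon_{j+1}\le\varepsilon_j/3$, with $\varepsilon_1=1$. The law $H_m$ of $\sum_{j\le m}\varepsilon_j\zeta_j$ is uniform on $2^m$ points, and the law $H$ of the full series is continuous. Given $\varepsilon_1,\dots,\varepsilon_m$, use (5.1) to choose $n_m\ge m$ such that $\pi_{n_m}(H_m)\ge\beta-1/m$.

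Run the algorithm with $H_m$ and sample size $n_m$. Almost surely, two subtotals in a child are tied only if their second and third leaves are all zero. Choose $\varepsilon_{m+1}$ so small that, with probability at least $1-1/m$, all non-zero differences between subtotals within either child exceed $2\varepsilon_{m+1}$. Adding independent tails of the series to the first leaves turns $H_m$ into $H$ and increases each subtotal by at most $3\varepsilon_{m+1}/2$. On the event just described, this does not change the set of ranks at which the second leaf is zero. Thus, $\pi_{n_m}(H)\ge\beta-2/m$ for all $m$, which proves the theorem. ∎

## 6. Applications

In this section, we check the assumptions of Theorem 3.2 for the families commonly used in risk management. The results are collected in Table 1. They hold for arbitrary margins, and different families may be combined in one tree, in which case the slowest rate applies.

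**Table 1.** Bounds given by Theorem 3.2 and Corollary 3.3

| Copulas | Class | Factor $e^{\kappa b_n}$ | Order of $e_n$ in probability |
|---|---|---|---|
| Positive $C^2$ density on $[0,1]^d$ (e.g., bivariate Frank, Plackett) | (H1) | constant | $n^{-1/2}$ |
| Non-singular Gaussian | (H2) | $(\log n)^\kappa$ | $(\log\log n/n)^{1/2}$ |
| Clayton ($\delta>0$), Gumbel, non-singular $t$ | (H3) | $n^\kappa$ | $(\log n/n)^{1/2}$ |

Only the last row needs an argument. Linear combinations and compositions of regular functions are regular, and so is $\mathbf x\mapsto\log\sum_je^{x_j}$. It follows that (H3) is preserved under finite mixtures. By the symmetry of $G$, it is also preserved under passage to the survival copula.

Put $u_i=G(z_i)$ and $t_i=-\log u_i$. As functions of $z_i$, we have $t_i'=-(1-u_i)$ and $t_i''=u_i(1-u_i)$, so that

$$|t_i'|,\ |t_i''|\le\min\{1,t_i\}. \tag{6.1}$$

Hence both $t_i$ and $\log t_i$ are regular.

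For the *Clayton copula* with parameter $\delta>0$, we have

$$\ell=\mathrm{const}+(1+\delta)\sum_{i=1}^dt_i-(d+1/\delta)\log\Big(\sum_{i=1}^de^{\delta t_i}-d+1\Big).$$

The argument of the logarithm is at least $e^{\delta t_i}$ for every $i$. The logarithm therefore has bounded first and second derivatives in $\mathbf t$, and (H3) holds.

For the *Gumbel copula* with parameter $\gamma\ge1$, put $A=(\sum_it_i^\gamma)^{1/\gamma}$. Differentiating $C=e^{-A}$ gives

$$\ell=\mathrm{const}-A+\sum_{i=1}^d\big(t_i+(\gamma-1)\log t_i\big)-\gamma d\log A+\log p_d(A),$$

where $p_0=1$ and $p_{k+1}(y)=(k+y/\gamma)p_k(y)-yp_k'(y)/\gamma$. By induction, $p_k$ has degree $k$ and non-negative coefficients. Thus, $\gamma\log A$ and $\log p_d(A)$ are logarithms of sums of exponentials of regular functions, and hence regular. For $A$ itself, we have

$$a_i=\frac{\partial A}{\partial t_i}\in(0,1]\quad\text{and}\quad\frac{\partial^2A}{\partial t_i\,\partial t_j}=(\gamma-1)\Big(\mathbf 1\{i=j\}\frac{a_i}{t_i}-\frac{a_ia_j}A\Big).$$

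By (6.1), $|t_i't_j'|\le t_i\le A$. Hence $A$ is regular as a function of $\mathbf z$, and (H3) holds.

For the *$t$ copula* with $\nu>0$ degrees of freedom and non-singular correlation matrix $\Sigma$, write the $t_\nu$-quantile of $u_i$ as $x_i=\sinh y_i$. Then

$$\ell=\mathrm{const}-\frac{\nu+d}2\log\big(1+\mathbf x^\top\Sigma^{-1}\mathbf x/\nu\big)+\frac{\nu+1}2\sum_{i=1}^d\log(1+x_i^2/\nu).$$

The argument of the first logarithm is bounded below by a positive multiple of $\max_i\cosh^2y_i$. Its first and second derivatives in $\mathbf y$ are bounded in absolute value by a multiple of the same quantity. The other logarithms are one-dimensional instances of the first, so $\ell$ is regular in $\mathbf y$.

It remains to check that $y_i$ is regular in $z_i$. Let $F$ and $g$ be the distribution function and the density of the inverse hyperbolic sine of a $t_\nu$ variable, so that $z=\log(F(y)/(1-F(y)))$. The function $g'/g$ is bounded and tends to $\mp\nu$ as $y\to\pm\infty$. By l'Hôpital's rule, $z'=g/F+g/(1-F)$ tends to $\nu$ at both ends. It is therefore bounded and bounded away from zero. Moreover, $z''=z'\,(g'/g-g/F+g/(1-F))$ is bounded. The inverse function is thus regular, and (H3) holds.

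## 7. Final remarks

In this paper, we have shown that sample reordering approximates the whole tree model (1.3), and not only its subtotals, for all absolutely continuous copulas. No monotonicity or continuity is required of the functions evaluated or of the aggregation functions.

The comparison in Theorem 3.2 cannot be improved to convergence in total variation of the whole array. Take a single bivariate copula with uniform margins and Spearman correlation $\varrho\ne0$. The two column means of (2.1) are independent, so both exceed $1/2$ with probability $1/4$. Under exact simulation, this probability tends to $1/4+\arcsin(\varrho)/(2\pi)$. For the same reason, our results transfer rates but not asymptotic variances, and they do not justify confidence intervals computed as for an i.i.d. sample.

For the sum of two risks with a negatively correlated Gaussian copula, Corollary 3.3 improves the bound $O_{\mathbb P}(\sqrt{\log n/n})$ of [8] to $O_{\mathbb P}(\sqrt{\log\log n/n})$. For sums under bivariate Clayton or non-negatively correlated bivariate Gaussian copulas, the rate $n^{-1/2}$ of [8] is sharper than ours. We have not determined whether the logarithmic factors can be removed for general functions on general trees.

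Finally, the exponent $q$ given by our proof is multiplied by a constant at each level of the tree. We do not know the best possible dependence on the depth.

## Appendix: Proof of (2.4)

We drop the index $i$. Thus, $U_{(r)}$ and $V_{(r)}$ are the order statistics of two independent uniform samples of size $n$, and

$$D=\sum_{r=1}^n\rho\big(G^{-1}(V_{(r)})-G^{-1}(U_{(r)})\big).$$

We repeatedly use the following consequence of integrating the tail of a variable $X\ge0$:

$$\mathbb P[X>t]\le2e^{-2at}\ \text{ for all }t>0\quad\Longrightarrow\quad\mathbb E[e^{aX}]\le3. \tag{A.1}$$

**Case (H1).** Let $\delta_U$ and $\delta_V$ be the uniform distances between the two empirical distribution functions and the uniform one. Then $|V_{(r)}-U_{(r)}|\le\delta_U+\delta_V$, so $D\le2n\delta_U^2+2n\delta_V^2$. By [9], $\mathbb P[n\delta_U^2>t]\le2e^{-2t}$. Independence and (A.1) give $\mathbb E[e^{D/2}]\le9$.

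**Case (H2).** Here $\sqrt D$ is the Euclidean distance between two sorted standard normal samples. Equivalently, $D/n$ is the squared quadratic Wasserstein distance between their empirical measures. Bobkov and Ledoux [2] prove that the expected squared quadratic Wasserstein distance between the standard normal law and its empirical measure is $O(\log\log n/n)$. By the triangle inequality, $\mathbb E[D]=O(\log\log n)$.

Sorting is a contraction in the Euclidean norm, so $\sqrt D$ is a $\sqrt2$-Lipschitz function of $2n$ independent standard normal variables. By Gaussian concentration, the variable $X=(\sqrt D-\mathbb E[\sqrt D])_+^2$ satisfies $\mathbb P[X>t]\le e^{-t/4}$. Since $D\le2\mathbb E[D]+2X$, (A.1) yields

$$\mathbb E[e^{D/16}]\le3e^{\mathbb E[D]/8}\le\exp(\kappa\log\log n).$$

**Case (H3).** The function $\rho(x)=\min\{x^2,|x|\}$ is increasing in $|x|$ and satisfies $\rho(sx)\le s^2\rho(x)$ for $s\ge1$. In particular, $\rho(x+y)\le4\rho(x)+4\rho(y)$. As $G^{-1}(u)=\log u-\log(1-u)$, we have $D\le4D^-+4D^+$, where

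$$D^-=\sum_{r=1}^n\rho\big(\log V_{(r)}-\log U_{(r)}\big)$$

and $D^+$ is defined in the same way from $1-V_{(r)}$ and $1-U_{(r)}$. The two variables have the same law. By the Cauchy–Schwarz inequality, it suffices to bound an exponential moment of $D^-$.

By Rényi's representation [10], the vector $(-\log U_{(r)})_{r\le n}$ has the law of $(\sum_{j=r}^n\xi_j/j)_{r\le n}$, with i.i.d. standard exponential $\xi_j$. We may therefore write

$$D^-=\sum_{r=1}^n\rho\Big(\sum_{j=r}^n\frac{\eta_j}j\Big),$$

where the $\eta_j$ are independent and symmetric, with $\mathbb E[e^{s\eta_j}]=(1-s^2)^{-1}\le e^{2s^2}$ for $|s|\le1/4$.

For $b=0,\dots,\lfloor\log_2n\rfloor$, define

$$\mathcal J_b=\{j\le n:2^b\le j<2^{b+1}\},\qquad M_b=\max_{r\in\mathcal J_b}\Big|\sum_{j\in\mathcal J_b,\ j\ge r}\frac{\eta_j}j\Big|.$$

The $M_b$ are independent, and $\sum_{j\in\mathcal J_b}j^{-2}\le2^{-b}$. For $x>0$, Doob's maximal inequality with $s=2^b\min\{x,1\}/4$ gives

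$$\mathbb P[M_b>x]\le2\exp\big(-sx+2^{1-b}s^2\big)\le2\exp\big(-2^b\rho(x)/8\big).$$

By (A.1), it follows that

$$\mathbb E\big[\exp\big(2^b\rho(M_b)/16\big)\big]\le3. \tag{A.2}$$

For $r\in\mathcal J_a$, the bound $\sum_{k\ge1}k^{-2}<2$ yields

$$\Big|\sum_{j=r}^n\frac{\eta_j}j\Big|\le\sum_{b\ge a}M_b\le2\max_{b\ge a}\,(b-a+1)^2M_b.$$

Since $\mathcal J_a$ has at most $2^a$ elements, we obtain

$$D^-\le4\sum_a2^a\sum_{b\ge a}(b-a+1)^4\rho(M_b)\le c_0\sum_b2^b\rho(M_b),\qquad c_0=4\sum_{k\ge0}(k+1)^42^{-k}.$$

Finally, (A.2) and the independence of the $M_b$ give $\mathbb E[\exp(D^-/(16c_0))]\le3^{1+\log_2n}$. This proves (2.4) in the last case. ∎
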